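# Asymptotic normality and bootstrap of the maximum likelihood estimator in linear transformation models without censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a linear transformation model an unknown increasing function of the response is linear in the covariates, up to an error with known distribution. The nonparametric maximum likelihood estimator in this model is widely used for continuous responses. Its asymptotic theory, however, has relied on censoring that keeps the transformation bounded. Here we remove this restriction for bounded covariates and a class of log-concave error densities that includes the normal, logistic and extreme value densities. We show that the estimator is quasi-Hadamard differentiable with respect to a nonuniform sup-norm. It follows that the regression coefficients are estimated efficiently, that the estimated transformation satisfies a weighted central limit theorem on its whole domain, that Wilks' theorem holds, and that the bootstrap is consistent. Asymptotic normality and bootstrap consistency extend to β-mixing data.

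**Keywords:** Bootstrap; Cumulative probability model; Nonparametric maximum likelihood; Proportional odds model; Quasi-Hadamard differentiability; Transformation model.

## 1 Introduction

The linear transformation model for a response $Y$ and a covariate $Z\in\mathbb R^p$ is
$$H(Y)=\beta_0^\top Z+\xi. \tag{1.1}$$
Here $H$ is an unknown increasing function, and $\xi$ is independent of $Z$ with known distribution function $G$. Normal, logistic and extreme value errors give the semiparametric Box–Cox model, the proportional odds model and the Cox model, respectively. For a sample labelled so that $Y_1<\dots<Y_n$, the nonparametric maximum likelihood estimator maximizes
$$\prod_{i=1}^n\big(G(\alpha_i-\beta^\top Z_i)-G(\alpha_{i-1}-\beta^\top Z_i)\big),\qquad -\infty=\alpha_0<\alpha_1<\dots<\alpha_n=\infty, \tag{1.2}$$
and estimates $H(Y_i)$ by $\alpha_i$. For the proportional odds model this approach goes back to Bennett (1983). Under the name *cumulative probability model* it is now a common way to analyse continuous responses; see Liu et al. (2017).

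The information calculus for (1.1) was developed by Bickel (1986), Bickel et al. (1993) and Bickel and Ritov (1997). Estimators other than (1.2) were studied by Doksum (1987), Cuzick (1988), Cheng et al. (1995) and Wu (1995), among others. For maximum likelihood, Murphy et al. (1997) proved asymptotic normality and efficiency in the proportional odds model. Kosorok et al. (2004) and Zeng and Lin (2007) treated larger classes of models. These results assume that follow-up ends at a time which is survived with positive probability, so that the infinite-dimensional parameter is bounded.

This assumption excludes ordinary uncensored regression data, for which $H$ is necessarily unbounded in both directions. Li et al. (2023) identify this unboundedness as the obstacle to an asymptotic theory for (1.2). They obtain limit theorems after merging all responses outside two fixed bounds into two categories. The Cox model has a special structure and was treated by Bailey (1984). For normal or logistic errors we know of no limit theorem for (1.2) applied to the data as observed.

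In this article we prove such a theorem. For i.i.d. data, Theorem 5.1 shows that $\sqrt n(\widehat\beta_n-\beta_0)$ and
$$\sqrt n\,\big(F_Y(1-F_Y)\big)^{\theta}(\widehat H_n-H),\qquad \theta>1/2,$$
converge jointly to a Gaussian limit, the latter in the sup-norm over the whole domain of $H$. Here $F_Y$ is the distribution function of $Y$. The threshold $1/2$ cannot be lowered. The estimator is efficient, the likelihood ratio statistic is asymptotically chi-squared, and the bootstrap is consistent.

The method comes from Beutner and Zähle (2010, 2016). They observed that a functional which is not differentiable for the usual sup-norm may be differentiable when the increments are measured in a nonuniform sup-norm, and that this suffices for the delta-method and for the bootstrap. Two further observations make the idea applicable to (1.2). First, the likelihood equations are *exactly* a boundary value problem on $(0,1)$, with no discretization error. Second, a monotone likelihood ratio argument confines every solution of this problem to a strip around $G^{-1}$, up to the endpoints.

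Several other ingredients are classical. The linearized problem is Bickel's Sturm–Liouville equation. Our energy estimate reflects the concavity of the log-likelihood (Pratt, 1981; Burridge, 1981), whose continuous form is the convexity of entropy in the quantile function (McCann, 1997). The passage to ranks follows the weighted approach of Pyke and Shorack (1968); see also Berghaus et al. (2017).

Throughout, covariates are bounded and the error density is log-concave. Convergence in distribution, denoted by $\leadsto$, is understood as in van der Vaart and Wellner (1996).

Section 2 introduces the notation. The differentiability theorem is stated in Section 3 and proved in Section 6. Section 4 derives the delta-method for the estimator and its bootstrap, and Section 5 applies it to independent and to mixing data. The Appendix treats the linearized problem.

## 2 Basic definitions

Let (1.1) hold, where $H$ is an increasing bijection from an open interval onto $\mathbb R$. We impose the following conditions throughout.

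**(A)** The law $P_Z$ of $Z$ has compact support $\mathcal Z$ and nonsingular covariance matrix. We set $B:=\max_{z\in\mathcal Z}|z|$.

**(B)** $G$ has a positive density $g$. The function $\psi:=-g'/g$ is three times continuously differentiable, $\psi'>0$, and $|\psi^{(j)}|\le K_0(1+|\log g|)$ for $j=0,\dots,3$ and some constant $K_0$.

Condition (B) holds for the normal, the logistic and both extreme value distributions. It also holds for the odds-rate family $G(x)=1-(1+te^x)^{-1/t}$, $t>0$.

The letters $c,C$ denote positive constants that may change from line to line. They depend only on the model and on the exponents that have been fixed, unless further dependence is indicated. We write
$$v(u):=u(1-u),\qquad L(u):=\log(1/v(u)),\qquad u\in(0,1).$$
A locally absolutely continuous function $h$ on $(0,1)$ is called *moderate* if $|h|+v|h'|$ is bounded by a multiple of some power of $L$.

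Since (1.2) depends on the responses only through their order, we may replace $Y$ by the uniform variable $U:=F_Y(Y)$. Functions of $y$ are accordingly regarded as functions of $u=F_Y(y)$. Then $H$ becomes the quantile function $a_0$ of $\beta_0^\top Z+\xi$. With $\lambda_0:=1/a_0'$ and $e_0(u,z):=a_0(u)-\beta_0^\top z$, the law of $(U,Z)$ is
$$Q_0(du,dz)=\frac{g(e_0(u,z))}{\lambda_0(u)}\,du\,P_Z(dz). \tag{2.1}$$
For a function $k(u,z)$ we write $\overline k(u):=\int k(u,z)\,Q_0(dz\,|\,u)$.

Let $\mathbf P$ be the set of probability measures $P=\sum_{i=1}^m w_i\delta_{(u_i,z_i)}$ on $(0,1)\times\mathcal Z$ with $u_1<\dots<u_m$ and $w_i>0$. For $P\in\mathbf P$ and $-\infty=\alpha_0<\dots<\alpha_m=\infty$, set
$$\ell_P(\alpha,\beta):=\sum_{i=1}^m w_i\log\pi_i,\qquad \pi_i:=G(\alpha_i-\beta^\top z_i)-G(\alpha_{i-1}-\beta^\top z_i).$$
The profile log-likelihood is $\mathrm{pl}_P(\beta):=\sup_\alpha\ell_P(\alpha,\beta)$.

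Suppose that $\ell_P$ has a unique maximizer $(\alpha,\beta_P)$. Let $H_P:=\alpha_i$ on $[u_i,u_{i+1})$ for $1\le i<m$, continued as a constant to the left of $u_1$ and to the right of $u_m$. The *maximum likelihood functional* is
$$T(P):=(\beta_P,H_P),\qquad T(Q_0):=(\beta_0,a_0).$$
If there is no unique maximizer we set $T(P):=0$.

We next define the norms. Let $\mathcal A$ consist of the intervals $(0,u]$ and $(u,1)$, $0<u<1$. Let $\Phi$ consist of the functions $\mu(z)\mathbf 1\{b^\top z\le t\}$, where $\mu$ is a monomial of degree at most two, $b\in\mathbb R^p$ and $t\in\mathbb R$. Let $\mathbf M$ be the space of signed measures $\Delta$ on $(0,1)\times\mathcal Z$ with total mass zero and $\sup_{A\in\mathcal A}|\Delta|(A\times\mathcal Z)/|A|<\infty$, where $|A|$ is the length of $A$. For $0<\gamma\le1$ put
$$\|\Delta\|_\gamma:=\sup_{A\in\mathcal A,\ \varphi\in\Phi}|A|^{-\gamma}\,|\Delta(\mathbf 1_A\varphi)|.$$
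This is the sup-norm over the class $\mathcal F_\gamma:=\{|A|^{-\gamma}\mathbf 1_A\varphi\}$.

Let $\mathbf E_\gamma$ be the closure of $\mathbf M$ in $\ell^\infty(\mathcal F_\gamma)$. Let $\mathbf E_{\gamma,0}$ be the subspace of those $\Delta$ for which the maps $u\mapsto\Delta(\mathbf 1_{(0,u]}\varphi)$, $\varphi\in\Phi$, are equicontinuous on compact subintervals of $(0,1)$. Let $\widetilde{\mathbf E}_\theta$ be the space of pairs $(b,h)$ for which the norm $|b|+\sup v^\theta|h|$ is finite.

To describe the derivative of $T$, put $q:=\overline{\psi'(e_0)}$. Let $\mathcal H$ be the space of locally absolutely continuous functions with finite norm for the inner product
$$\langle h,k\rangle:=\int_0^1(\lambda_0^2h'k'+qhk)\,du.$$
For $h,k\in\mathcal H$ and $b,\tilde b\in\mathbb R^p$ define the score and the information form by
$$\dot\ell(h,b):=\lambda_0h'-\psi(e_0)(h-b^\top z),$$
$$\mathcal J\big((h,b),(k,\tilde b)\big):=\int_0^1\lambda_0^2h'k'\,du+\int\psi'(e_0)(h-b^\top z)(k-\tilde b^\top z)\,dQ_0 .$$
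The following lemma is proved in the Appendix.

**Lemma 2.1.**

(i) *$\mathcal H$ is a Hilbert space with a reproducing kernel $h_u(s)\ge0$, and*
$$\lambda_0^2(s)h_u'(s)=\int_0^sqh_u-\mathbf 1\{s>u\},\qquad h_u(s)+v(s)|h_u'(s)|\le\frac{C\,L(s)}{v(s)\vee v(u)}. \tag{2.2}$$

(ii) *The function $h_*(u):=\int h_u\,\psi'(e_0)\,z\,dQ_0$ has its components in $\mathcal H$, and*
$$(\lambda_0^2h_*')'=qh_*-\overline{z\psi'(e_0)},\qquad |h_*|\le B,\qquad v|h_*'|\le CL. \tag{2.3}$$

(iii) *There is a positive definite matrix $I_*$ such that, for all $k\in\mathcal H$ and $b,\tilde b\in\mathbb R^p$,*
$$\mathcal J\big((k,\tilde b),(b^\top h_*,b)\big)=b^\top I_*\tilde b,\qquad \mathcal J\big((k,\tilde b),(h_u,0)\big)=k(u)-\tilde b^\top h_*(u). \tag{2.4}$$

(iv) *For bounded moderate $h,k$, the score $\dot\ell(h,b)$ has conditional mean zero given $Z$, and $\int\dot\ell(h,b)\,\dot\ell(k,\tilde b)\,dQ_0=\mathcal J((h,b),(k,\tilde b))$.*

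Finally, put $\ell_*:=\lambda_0h_*'+\psi(e_0)(z-h_*)$, so that $b^\top\ell_*=\dot\ell(b^\top h_*,b)$. Define $\dot T=(\dot\beta,\dot H)$ on $\mathbf M$ by
$$\dot\beta(\Delta):=I_*^{-1}\int\ell_*\,d\Delta,\qquad \dot H(\Delta)(u):=\int\dot\ell(h_u,0)\,d\Delta+h_*(u)^\top\dot\beta(\Delta).$$

## 3 Quasi-Hadamard differentiability of the maximum likelihood functional

**Theorem 3.1.** *Let $0<\gamma<1/2$ and $\theta>1-\gamma$. Then $\dot T$ extends to a continuous linear map from $\mathbf E_\gamma$ to $\widetilde{\mathbf E}_\theta$. Let $0<\varepsilon_n\to0$ and $P_n\in\mathbf P$, and consider the following conditions:*

(a) *$\Delta_n:=(P_n-Q_0)/\varepsilon_n$ converges in $\mathbf E_\gamma$ to some $\Delta\in\mathbf E_{\gamma,0}$.*

(b) *Every atom of $P_n$ has mass at least $\varepsilon_n^2$.*

*Then the following assertions hold:*

(i) *Under (a), $\ell_{P_n}$ has a unique maximizer for large $n$, and $(\beta_{P_n}-\beta_0)/\varepsilon_n\to\dot\beta(\Delta)$.*

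(ii) *Under (a), uniformly for $t$ in bounded subsets of $\mathbb R^p$,*
$$\varepsilon_n^{-2}\big(\mathrm{pl}_{P_n}(\beta_0+\varepsilon_nt)-\mathrm{pl}_{P_n}(\beta_0)\big)\to t^\top I_*\dot\beta(\Delta)-\tfrac12t^\top I_*t.$$

(iii) *Under (a) and (b), $(T(P_n)-T(Q_0))/\varepsilon_n\to\dot T(\Delta)$ in $\widetilde{\mathbf E}_\theta$.*

In the terminology of Beutner and Zähle (2016), assertion (i) says that $P\mapsto\beta_P$ is quasi-Hadamard differentiable at $Q_0$ tangentially to $\mathbf E_{\gamma,0}\langle\mathbf E_\gamma\rangle$. Condition (b) serves only to bound the two extreme values of $H_{P_n}$. It is automatic for empirical measures when $\varepsilon_n=n^{-1/2}$.

The weight in $\|\cdot\|_\gamma$ cannot be dropped. For normal errors and $z\ne\tilde z$, the difference $\ell_*(u,z)-\ell_*(u,\tilde z)$ equals $a_0(u)(z-\tilde z)$ plus a bounded term. Hence $\dot\beta$ is not continuous for the unweighted norm.

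## 4 Application to the estimator and its bootstrap

Let $(Y_i,Z_i)$, $i\in\mathbb N$, have the law of $(Y,Z)$, and assume that the $Y_i$ are almost surely distinct. Let $\mathbb P_n$ be the empirical measure of the pairs $(F_Y(Y_i),Z_i)$, $i\le n$. Then $(\widehat\beta_n,\widehat H_n):=T(\mathbb P_n)$ is the estimator defined by (1.2).

Let $\mathbb P_n^*$ be the empirical measure of a resample of at most $n$ of these pairs, with indices chosen independently of the data. Repeated copies of a pair form one atom, so $T(\mathbb P_n^*)$ is the estimator computed from the resample. Put
$$\mathbb G_n:=\sqrt n(\mathbb P_n-Q_0),\qquad\mathbb G_n^*:=\sqrt n(\mathbb P_n^*-\mathbb P_n).$$
We write $X_n^*\leadsto_*X$ if the bounded Lipschitz distance between the conditional law of $X_n^*$ given the data and the law of $X$ tends to zero in outer probability.

**Corollary 4.1.** *Let $0<\gamma<1/2$ and $\theta>1-\gamma$, and consider the following conditions:*

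(a) *$\mathbb G_n\leadsto\mathbb G$ in $\mathbf E_\gamma$, where $\mathbb G$ is tight and takes values in $\mathbf E_{\gamma,0}$.*

(b) *$\mathbb G_n^*\leadsto_*\mathbb G$ in $\mathbf E_\gamma$.*

*Then the following assertions hold:*

(i) *Under (a), the maximizer of (1.2) exists and is unique with probability tending to one, and in $\widetilde{\mathbf E}_\theta$*
$$\sqrt n\big(T(\mathbb P_n)-T(Q_0)\big)=\dot T(\mathbb G_n)+o_{\mathbb P}(1)\leadsto\dot T(\mathbb G).$$

(ii) *Under (a) and (b), $\sqrt n\big(T(\mathbb P_n^*)-T(\mathbb P_n)\big)\leadsto_*\dot T(\mathbb G)$ in $\widetilde{\mathbf E}_\theta$.*

(iii) *Under (a), the estimated conditional distribution function satisfies*
$$\sqrt n\big(G(\widehat H_n(u)-\widehat\beta_n^\top z)-G(e_0(u,z))\big)\leadsto g(e_0(u,z))\big(\dot H(\mathbb G)(u)-\dot\beta(\mathbb G)^\top z\big)$$
*in $\ell^\infty((0,1)\times\mathcal Z)$. Under (a) and (b), its bootstrap version converges conditionally to the same limit.*

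**Proof.** By a subsequence argument, Theorem 3.1 has the following uniform form. For every compact $\mathcal K\subset\mathbf E_{\gamma,0}$ and $\eta>0$ there is $\rho\in(0,1)$ with this property: if $n\ge1/\rho$, $P\in\mathbf P$ has atoms of mass at least $1/n$, and $\sqrt n(P-Q_0)$ is within distance $\rho$ of $\mathcal K$, then $\ell_P$ has a unique maximizer and
$$\big\|\sqrt n(T(P)-T(Q_0))-\dot T(\sqrt n(P-Q_0))\big\|\le\eta. \tag{4.1}$$

(i): Choose a compact $\mathcal K_0\subset\mathbf E_{\gamma,0}$ that contains $0$ and has probability at least $1-\eta$ under the law of $\mathbb G$. Take $\rho$ for $\mathcal K:=\mathcal K_0+\mathcal K_0$. By the Portmanteau theorem, $\mathbb G_n$ is within $\rho/2$ of $\mathcal K_0$ with inner probability at least $1-2\eta$ for large $n$. Now (4.1) and the continuity of $\dot T$ give (i).

(ii): Apply (b) to the Lipschitz function $(\rho/2-\mathrm{dist}(\cdot,\mathcal K_0))_+$. With inner probability tending to one, $\mathbb G_n^*$ is within $\rho/2$ of $\mathcal K_0$ with conditional probability at least $1-2\eta$. If both $\mathbb G_n$ and $\mathbb G_n^*$ are this close to $\mathcal K_0$, then (4.1) applies to $\mathbb P_n$ and to $\mathbb P_n^*$. Subtraction shows that $\sqrt n(T(\mathbb P_n^*)-T(\mathbb P_n))$ is then within $2\eta$ of $\dot T(\mathbb G_n^*)$. Since $\dot T$ is Lipschitz, (ii) follows.

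(iii): We may assume $\theta<1$. We use the bounds (6.1), (6.2) and (6.4) below. By (A), $\inf_{z\in\mathcal Z}P_Z(|\beta_0^\top(Z-z)|\le t)>0$ for each $t>0$. Since $\lambda_0(u)=\int g(e_0(u,\tilde z))P_Z(d\tilde z)$, inequality (6.1) gives $\lambda_0(u)\ge c_t\,g(e_0(u,z))^{\exp(K_0t)}$. Hence, for every $\kappa>0$,
$$g(e_0)\le C_\kappa v^{1-\kappa},\qquad G(e_0)\le C_\kappa u^{1-\kappa},\qquad 1-G(e_0)\le C_\kappa(1-u)^{1-\kappa}.$$
The last two bounds follow by integrating $g(e_0)/\lambda_0$.

Suppose $\sqrt n\|T(P)-T(Q_0)\|\le M$, and put $D:=H_P-a_0-(\beta_P-\beta_0)^\top z$. Fix $\tau\in(1/2,1/(2\theta))$ and $\kappa<\min\{1-\theta,\,1-1/(2\tau)\}$.

On $\{v\ge n^{-\tau}\}$ we have $|D|\le Cn^{\tau\theta-1/2}$. There the density $g$ changes by a bounded factor between $e_0$ and $e_0+D$, and Taylor's formula gives
$$|G(e_0+D)-G(e_0)-g(e_0)D|\le C(\log n)\,v^{1-\kappa}D^2=o(n^{-1/2}).$$
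On $\{v<n^{-\tau}\}$ we have $g(e_0)D=o(n^{-1/2})$. By monotonicity in $u$, both $G(e_0+D)$ and $G(e_0)$ are there within $o(n^{-1/2})$ of $0$ in the left tail and of $1$ in the right tail.

Thus $G(e_0+D)-G(e_0)=g(e_0)D+o(n^{-1/2})$ uniformly. The map $(b,h)\mapsto g(e_0)(h-b^\top z)$ is bounded on $\widetilde{\mathbf E}_\theta$, so (iii) follows from (i) and (ii). $\Box$

## 5 Limit theorems for independent and for mixing data

We first note that $\mathcal F_\gamma$ is a VC-subgraph class. Indeed, for $S=A\times\{b^\top z\le t\}$, the subgraph of $|A|^{-\gamma}\mu\mathbf 1_S$ is a Boolean combination of $S\times\mathbb R$, $\{y<|A|^{-\gamma}\mu(z)\}$ and $\{y<0\}$, and each of these ranges over a VC class. The class has envelope $Cv^{-\gamma}$. It is Borel measurably indexed by a Euclidean parameter, so the usual measurability conditions hold.

Moreover, any limit of $\mathbb G_n$ whose paths are uniformly continuous for the $L^2(Q_0)$ seminorm takes values in $\mathbf E_{\gamma,0}$.

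### 5.1 I.i.d. observations

**Theorem 5.1.** *Assume (A) and (B). Let the observations be i.i.d., let $\mathbb P_n^*$ be Efron's bootstrap, and let $\theta>1/2$.*

(i) *All assertions of Corollary 4.1 hold. The limit is centered Gaussian, $\sqrt n(\widehat\beta_n-\beta_0)\leadsto N(0,I_*^{-1})$, and $\dot H(\mathbb G)$ has covariance function*
$$h_u(s)+h_*(u)^\top I_*^{-1}h_*(s).$$

(ii) *The estimators $\widehat\beta_n$ and $\widehat H_n(u)$, $0<u<1$, are semiparametrically efficient.*

(iii) *$2n\big(\mathrm{pl}_{\mathbb P_n}(\widehat\beta_n)-\mathrm{pl}_{\mathbb P_n}(\beta_0)\big)\leadsto\chi^2_p$.*

(iv) *For $\theta<1/2$, the sequence $\sqrt n\sup v^\theta|\widehat H_n-a_0|$ is not bounded in probability.*

**Proof.** (i): Choose $\gamma<1/2$ with $\theta>1-\gamma$. A suitably measurable VC-subgraph class with square integrable envelope is Donsker, and Efron's bootstrap is consistent in outer probability for a Donsker class; see van der Vaart and Wellner (1996, Theorems 2.5.2, 2.6.7 and 3.6.1). This gives (a) and (b) of Corollary 4.1. The covariances follow from Lemma 2.1(iii)–(iv).

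(ii): Let $k$ be smooth with $k'$ of compact support. The submodel $(a_0+tk,\beta_0+t\tilde b)$ has score $\dot\ell(k,\tilde b)$. By Lemma 2.1(iii)–(iv), the influence functions
$$I_*^{-1}\ell_*\qquad\text{and}\qquad\dot\ell(h_u,0)+h_*(u)^\top I_*^{-1}\ell_*$$
have inner products $\tilde b$ and $k(u)$, respectively, with this score. They are also orthogonal to all functions of $Z$. Hence they are gradients of the two parameters.

They lie in the closed span of the scores. Indeed, a bounded element of $\mathcal H$ is approximated in $\mathcal H$ by freezing it outside a compact interval and smoothing. So they are the efficient influence functions, and asymptotic linearity gives efficiency (van der Vaart, 1998, Section 25.3).

(iii): The compactness argument leading to (4.1) applies equally to Theorem 3.1(ii). Taking $t=\sqrt n(\widehat\beta_n-\beta_0)$ shows that the statistic equals $\dot\beta(\mathbb G_n)^\top I_*\dot\beta(\mathbb G_n)+o_{\mathbb P}(1)$.

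(iv): For $u\le1/4$ let $k(s):=\min\{1,(2-s/u)_+\}$. By (6.2) and (6.4), $\langle k,k\rangle\le CuL(u)^2$. Since $1=k(u)^2\le h_u(u)\langle k,k\rangle$, the asymptotic variance of $\sqrt n\,v(u)^\theta(\widehat H_n(u)-a_0(u))$ is at least $c\,u^{2\theta-1}L(u)^{-2}$. This is unbounded as $u\to0$. $\Box$

### 5.2 Stationary, β-mixing observations

We use the following two results. Consider a suitably measurable VC-subgraph class with envelope in $L^\nu$, $\nu>2$, and a stationary sequence with β-mixing coefficients $O(i^{-\omega})$, $\omega>\nu/(\nu-2)$.

- The empirical process converges to a tight Gaussian process with $L^2$-uniformly continuous paths (Arcones and Yu, 1994, Theorem 2.1).
- The circular block bootstrap is consistent in probability if its block length tends to infinity and is $O(n^\tau)$ for some $\tau<(\nu-2)/(2\nu-2)$ (Radulović, 1996, Theorem 1).

**Theorem 5.2.** *Assume (A) and (B). Let the observations be stationary, without ties in the response, and with β-mixing coefficients $O(i^{-\omega})$ for some $\omega>1$. Let $\mathbb P_n^*$ be the circular block bootstrap, with block length tending to infinity and of order $O(n^{1/(\omega+1)})$. Then all assertions of Corollary 4.1 hold for every $\theta>(\omega+1)/(2\omega)$, with a centered Gaussian limit.*

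**Proof.** Choose $\gamma>0$ with $1-\theta<\gamma<(\omega-1)/(2\omega)$, and then $\nu$ with $2\omega/(\omega-1)<\nu<1/\gamma$. The envelope of $\mathcal F_\gamma$ lies in $L^\nu$. Moreover $\omega>\nu/(\nu-2)$ and $1/(\omega+1)<(\nu-2)/(2\nu-2)$. So the two results above give (a) and (b) of Corollary 4.1. $\Box$

## 6 Proof of Theorem 3.1

We start with some consequences of (B). The density $g$ is log-concave. So it is bounded and vanishes at $\pm\infty$, the ratio $g/G$ is nonincreasing, and $g/(1-G)$ is nondecreasing. Hence $g(G^{-1}(u))\ge c\,v(u)$. The function $\Lambda:=1+|\log g|$ satisfies $|\Lambda'|\le K_0\Lambda$, and therefore
$$\Lambda(x+t)\le e^{K_0|t|}\Lambda(x). \tag{6.1}$$
Together these facts give, for every $\varrho\ge0$ and $j=0,\dots,3$,
$$|G^{-1}(u)|\le CL(u),\qquad\sup_{|t|\le\varrho}|\psi^{(j)}(G^{-1}(u)+t)|\le C_\varrho L(u). \tag{6.2}$$

### 6.1 The likelihood equations as a boundary value problem

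Let $\mathbf Q$ be the set of probability measures on $(0,1)\times\mathcal Z$ with uniform first marginal. Let $Q\in\mathbf Q$ and $\beta\in\mathbb R^p$. A $C^1$ bijection $a:(0,1)\to\mathbb R$ with $a'>0$ is called a *solution for $(Q,\beta)$* if $\lambda:=1/a'$ is locally absolutely continuous and
$$\lambda'(u)=-\int\psi(e(u,z))\,Q(dz\,|\,u)\ \text{ a.e.},\qquad\lambda(0+)=\lambda(1-)=0, \tag{6.3}$$
where $e(u,z):=a(u)-\beta^\top z$. To a solution we associate the vector $r:=\int z\,\psi(e)\,dQ$.

Differentiating $\lambda_0(u)=\int g(e_0(u,z))P_Z(dz)$ and using (2.1) shows that $a_0$ is a solution for $(Q_0,\beta_0)$. Its vector $r$ equals $\mathbb E[Z\psi(\xi)]=0$.

**Lemma 6.1.** *If $a$ is a solution for $(Q,\beta)$ and $B|\beta|\le\varrho$, then*
$$|a-G^{-1}|\le\varrho,\qquad c_\varrho\,v\le\lambda\le C_\varrho\,vL. \tag{6.4}$$

**Proof.** The inverse $F:=a^{-1}$ is a distribution function with density $f=\lambda\circ F$. By (6.3) and the monotonicity of $\psi$,
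$$-\psi(x+\varrho)\le(\log f)'(x)\le-\psi(x-\varrho)\quad\text{a.e.}$$
Thus $f/g(\cdot+\varrho)$ is nondecreasing. Integration over the two half-lines at $x$ gives
$$\frac{F(x)}{G(x+\varrho)}\le\frac{f(x)}{g(x+\varrho)}\le\frac{1-F(x)}{1-G(x+\varrho)}.$$
In particular $F(x)\le G(x+\varrho)$. In the same way $F(x)\ge G(x-\varrho)$, which proves the first claim.

For $u\le1/2$, the left inequality yields
$$\lambda(u)/u\ge(g/G)(a(u)+\varrho)\ge(g/G)(G^{-1}(1/2)+2\varrho).$$
The case $u>1/2$ is symmetric. Finally, $|\lambda'|\le C_\varrho L$ by (6.2), and integration from the nearer endpoint gives the upper bound. $\Box$

By Lemma 6.1 we may integrate (6.3) by parts against any moderate $h$. For every $b\in\mathbb R^p$ this gives
$$\int_0^1\lambda h'\,du=\int\psi(e)(h-b^\top z)\,dQ+b^\top r. \tag{6.5}$$
The lemma also shows that the difference of two solutions is bounded and moderate.

We need a uniform form of the nondegeneracy of $Z$. For unit vectors $b$, the variables $b^\top Z$ are uniformly bounded and their variances are bounded below. So there are levels $t_1,t_2$, depending on $b$, with $t_2-t_1\ge c$ and such that $\{b^\top Z\le t_1\}$ and $\{b^\top Z>t_2\}$ both have probability at least $c$. Put
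$$S_1:=(\tfrac14,\tfrac12]\times\{b^\top z>t_2\},\qquad S_2:=(\tfrac12,\tfrac34]\times\{b^\top z\le t_1\}.$$
The density in (2.1) is bounded below on $[\frac14,\frac34]\times\mathcal Z$. Hence there is $\varepsilon_0>0$ such that, for all unit vectors $b$,
$$Q(S_1)\wedge Q(S_2)\ge c\qquad\text{whenever }\|Q-Q_0\|_\gamma\le\varepsilon_0. \tag{6.6}$$

For $P\in\mathbf P$ put $s_0:=0$ and $s_i:=w_1+\dots+w_i$. Let $Q_P\in\mathbf Q$ be the measure under which $z=z_i$ whenever $u\in(s_{i-1},s_i]$.

**Lemma 6.2.** *Let $P\in\mathbf P$ and $\|Q_P-Q_0\|_\gamma\le\varepsilon_0$. For each $\beta$, the function $\ell_P(\cdot,\beta)$ has a unique maximizer $\alpha$. There is a solution $a$ for $(Q_P,\beta)$ with $a(s_i)=\alpha_i$, and $\nabla\mathrm{pl}_P(\beta)=r$. Moreover, $\ell_P$ has a unique joint maximizer, at which $r=0$.*

**Proof.** Write $\eta_i:=\beta^\top z_i$. On an upper level set of $\ell_P$, all $\pi_i$ are bounded away from zero. So for some $R$,
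$$\eta_i-R\le\alpha_i\le\eta_{i+1}+R,\qquad1\le i<m.$$
If $\beta$ were unbounded on this set, a limit $b$ of $\beta/|\beta|$ would make $b^\top z_i$ nondecreasing in $i$. This contradicts (6.6). Hence the level sets are compact, and maximizers exist both jointly and for fixed $\beta$.

Given $(\alpha,\beta)$, define $a$ on $(s_{i-1},s_i]$ by
$$G(a(u)-\eta_i)=G(\alpha_{i-1}-\eta_i)+\pi_i\,(u-s_{i-1})/w_i .$$
On this interval $\lambda=w_ig(a-\eta_i)/\pi_i$, and so $\lambda'=-\psi(a-\eta_i)$. Also $\lambda(0+)=\lambda(1-)=0$. Direct differentiation gives
$$\frac{\partial\ell_P}{\partial\alpha_i}=\lambda(s_i-)-\lambda(s_i+),\qquad\nabla_\beta\ell_P=\int z\,\psi(e)\,dQ_P .$$
The likelihood equations for $\alpha$ therefore say exactly that $\lambda$ is continuous, that is, that $a$ is a solution.

For uniqueness, let $(a,\beta)$ and $(\tilde a,\tilde\beta)$ be two solutions for $Q_P$. Apply (6.5) to both with $(h,b)=(a-\tilde a,\beta-\tilde\beta)$ and subtract:
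$$\int_0^1\lambda\tilde\lambda\,h'^2\,du+\int(\psi(e)-\psi(\tilde e))(e-\tilde e)\,dQ_P=-b^\top(r-\tilde r).$$
If $b=0$ or $r=\tilde r=0$, both nonnegative terms on the left vanish. Then $h$ is constant and equals $b^\top z$ almost everywhere. By (6.6), $b=0$ and $h=0$.

The formula for $\nabla\mathrm{pl}_P$ now follows from the envelope theorem, since the maximizer in $\alpha$ is unique and the level sets are compact. $\Box$

### 6.2 Integration by parts in the weighted norm

Let $A_u:=(0,u]$ for $u\le1/2$ and $A_u:=(u,1)$ otherwise, so that $v(u)\le|A_u|\le2v(u)$. For moderate $h$ put
$$[h]_\gamma:=|h(\tfrac12)|+\int_0^1v^{\gamma-1}L\,\big(|h|+v|h'|\big)\,du .$$
For a function $k(u,z)$ put $k^\circ(u):=\int_{1/2}^u\overline{\partial_sk}(s)\,ds$. For $\Gamma,\Delta\in\mathbf M$ put
$$\Theta_{\Gamma,\Delta}(u,\varphi):=\Gamma(\mathbf 1_{A_u}\varphi)-\Delta(\mathbf 1_{A_u}\varphi)+\overline\varphi(u)\,\Delta(\mathbf 1_{A_u}).$$

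**Lemma 6.3.** *Let $0<\gamma\le1$ and $k(u,z)=\mu(z)h(u)\psi^{(j)}(e_0(u,z))$, where $\mu$ is a monomial of degree at most two, $h$ is moderate and $j\in\{0,1\}$. Then, for $\Gamma\in\mathbf M$,*
$$\Big|\int k\,d\Gamma\Big|+\Big|\int k^\circ\,d\Gamma\Big|\le C\,\|\Gamma\|_\gamma\,[h]_\gamma. \tag{6.7}$$
*If $\Delta\in\mathbf M$ has the same second marginal as $\Gamma$, then*
$$\Big|\int k\,d\Gamma-\int(k-k^\circ)\,d\Delta\Big|\le C\,[h]_\gamma\sup_{u,\ \varphi\in\Phi}v(u)^{-\gamma}|\Theta_{\Gamma,\Delta}(u,\varphi)|. \tag{6.8}$$

**Proof.** By Fubini's theorem,
$$\int k\,d\Gamma=\Gamma\big(k(\tfrac12,\cdot)\big)+\int_0^1\operatorname{sgn}(u-\tfrac12)\,\Gamma\big(\mathbf 1_{A_u}\,\partial_uk(u,\cdot)\big)\,du. \tag{6.9}$$
Its use is justified because $|\Gamma|(A_u\times\mathcal Z)=O(v(u))$ and $v|\partial_uk|$ is bounded by a multiple of a power of $L$.

For fixed $u$ we have $\partial_uk(u,z)=\mu(z)\chi(\beta_0^\top z)$. With $\varrho:=B|\beta_0|$, the bounds (6.2) and (6.4) give $|\chi|+|\chi'|\le CL(|h'|+|h|/v)$ on $[-\varrho,\varrho]$. The representation
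$$\chi(x)=\chi(\varrho)-\int_{-\varrho}^{\varrho}\chi'(t)\mathbf 1\{x\le t\}\,dt$$
exhibits $\partial_uk(u,\cdot)$ as a signed mixture of elements of $\Phi$, with total weight at most $CL(|h'|+|h|/v)$. Likewise, $k(\frac12,\cdot)$ is such a mixture with weight at most $C|h(\frac12)|$.

Inserting these representations into (6.9), and into the same formula for $k^\circ$, gives (6.7). The difference in (6.8) equals $\int\operatorname{sgn}(u-\frac12)\,\Theta_{\Gamma,\Delta}(u,\partial_uk(u,\cdot))\,du$, which is bounded in the same way. $\Box$

### 6.3 Expansion of the solution

For a solution $a$ for $(Q,\beta)$ we write
$$\Gamma:=Q-Q_0,\qquad d:=a-a_0,\qquad\delta:=\beta-\beta_0,\qquad D:=d-\delta^\top z=e-e_0,$$
$$N^2:=\int_0^1v^2d'^2\,du+d(\tfrac12)^2+|\delta|^2 .$$
We also put $k_*:=\psi(e_0)(z-h_*)$ and $k_u:=-\psi(e_0)h_u$.

**Proposition 6.4.** *Let $0<\gamma<1/2$, $1<\varsigma<1/(1-\gamma)$ and $M>0$. For all sufficiently small $\varepsilon$ the following holds. If $Q\in\mathbf Q$, $\|\Gamma\|_\gamma\le\varepsilon$, and $a$ is a solution for $(Q,\beta)$ with either $r=0$ or $|\delta|\le M\varepsilon$, then $N\le C\varepsilon^{\varsigma/2}$ and*
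$$\Big|I_*\delta+r-\int k_*\,d\Gamma\Big|\le C\varepsilon^\varsigma,\qquad\Big|d(u)-h_*(u)^\top\delta-\int k_u\,d\Gamma\Big|\le\frac{C\varepsilon^\varsigma}{v(u)}. \tag{6.10}$$
*The constant $C$ may depend on $M$.*

**Proof.** Subtract the identities (6.5) for $a$ and for $a_0$, and use $\lambda_0-\lambda=\lambda\lambda_0d'$. For moderate $h$ we obtain
$$\int_0^1\lambda\lambda_0d'h'\,du+\int(\psi(e)-\psi(e_0))(h-b^\top z)\,dQ=-\int\psi(e_0)(h-b^\top z)\,d\Gamma-b^\top r. \tag{6.11}$$
The choice $(h,b)=(d,\delta)$ gives
$$\mathcal E_1+\mathcal E_2=-\int\psi(e_0)D\,d\Gamma-\delta^\top r, \tag{6.12}$$
where $\mathcal E_1:=\int\lambda\lambda_0d'^2\,du\ge0$ and $\mathcal E_2:=\int(\psi(e)-\psi(e_0))D\,dQ$. The integrand of $\mathcal E_2$ is nonnegative. On $J:=(\frac14,\frac34]\times\mathcal Z$ it is at least $c\min\{D^2,|D|\}$, because $e_0$ is bounded there and $\psi'>0$.

*Step 1: $\beta$ is bounded.* Only the case $r=0$ needs an argument. By Lemma 6.1, $|d|\le C(1+|\delta|)$. Integration by parts, together with (6.2) and (6.4), gives
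$$\int_0^1v^\gamma L|d'|\,du\le C\int_0^1v^{\gamma/2}(a'+a_0')\,du\le C\int_0^1v^{\gamma/2-1}(|a|+|a_0|)\,du\le C(1+|\delta|).$$
Hence $[d]_\gamma\le C(1+|\delta|)$, and (6.7) and (6.12) yield $\mathcal E_2\le C\varepsilon(1+|\delta|)$.

Now take $b=\delta/|\delta|$ in (6.6). Since $a$ is increasing, every value of $D$ on $S_2$ exceeds every value of $D$ on $S_1$ by at least $c|\delta|-C$. So $|D|\ge(c|\delta|-C)/2$ throughout one of the two sets. Thus $\mathcal E_2\ge c|\delta|$ once $|\delta|$ is large, and for small $\varepsilon$ this forces $|\delta|\le C$.

From now on the constants in Lemma 6.1 are uniform:
$$|d|+|D|+v|d'|\le C,\qquad c\,v\le\lambda,\lambda_0\le C\,vL. \tag{6.13}$$

*Step 2: the energy estimate.* By (6.13), $\mathcal E_1\ge c\int v^2d'^2\,du$ and $\mathcal E_2\ge c\int_JD^2\,dQ$. On $J$ we have $|d-d(\frac12)|^2\le C\mathcal E_1$. The matrix $\int_J(1,z)(1,z)^\top dQ$ is within $C\varepsilon$ of the corresponding matrix for $Q_0$, which is positive definite. It follows that
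$$N^2\le C(\mathcal E_1+\mathcal E_2).$$
The Cauchy–Schwarz inequality also gives $|d|\le CNv^{-1/2}$.

Choose $\sigma$ with $\varsigma/2<\sigma<1/(2(1-\gamma))$, and put $\gamma_1:=1-\sigma(1-\gamma)$. Then $\sigma<1$ and $\gamma_1>1/2$. Since $Q$ and $Q_0$ have uniform first marginals, $\|\Gamma\|_1\le C$. Therefore
$$\|\Gamma\|_{\gamma_1}\le\|\Gamma\|_\gamma^\sigma\,\|\Gamma\|_1^{1-\sigma}\le C\varepsilon^\sigma. \tag{6.14}$$
Because $\gamma_1>1/2$, the bound on $|d|$ and the Cauchy–Schwarz inequality give
$$\int_0^1v^{\gamma_1-1}L^2\big(|d|+|\delta|+v|d'|\big)\,du\le CN. \tag{6.15}$$
By (6.7) with exponent $\gamma_1$, the first term on the right of (6.12) is at most $C\varepsilon^\sigma N$.

For the second term, write $r=\int z(\psi(e)-\psi(e_0))\,dQ+\int z\psi(e_0)\,d\Gamma$. This shows $|r|\le C(N+\varepsilon)$. So in both cases of the proposition, $|\delta^\top r|\le C\varepsilon N$. Altogether $N^2\le C\varepsilon^\sigma N$, that is,
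$$N\le C\varepsilon^\sigma. \tag{6.16}$$

*Step 3: linearization.* Let $(h,b)$ satisfy $|b|+|h|+v|h'|\le\rho L$ for some number $\rho$. Since $\lambda\lambda_0d'=\lambda_0^2d'-\lambda\lambda_0^2d'^2$, the left side of (6.11) equals $\mathcal J((d,\delta),(h,b))+R_1+R_2+R_3$, where
$$R_1:=-\int_0^1\lambda\lambda_0^2d'^2h'\,du,\qquad R_2:=\int\big(\psi(e)-\psi(e_0)-\psi'(e_0)D\big)(h-b^\top z)\,dQ,$$
$$R_3:=\int\psi'(e_0)\,D\,(h-b^\top z)\,d\Gamma .$$
By (6.2) and (6.13),
$$|R_1|+|R_2|\le C\rho\int_0^1\Big(L^4v^2d'^2+L^2(d^2+|\delta|^2)\Big)\,du .$$
On $\{v\le\varepsilon^2\}$ we use (6.13). On the complement we use $L\le2\log(1/\varepsilon)$ and $d^2\le CN^2/v$. This bounds the right side by $C\rho(\varepsilon^2+N^2)\log^4(1/\varepsilon)$.

Multiplying out the integrand of $R_3$ produces terms of the form treated in Lemma 6.3. So (6.7), (6.14) and (6.15) give $|R_3|\le C\rho\,\varepsilon^\sigma N$. In view of (6.16) and $2\sigma>\varsigma$, we conclude that
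$$\Big|\mathcal J\big((d,\delta),(h,b)\big)+\int\psi(e_0)(h-b^\top z)\,d\Gamma+b^\top r\Big|\le C\rho\,\varepsilon^\varsigma .$$
Apply this first to $(b^\top h_*,b)$ with $|b|=1$, for which $\rho=C$ by (2.3). Then apply it to $(h_u,0)$, for which $\rho=C/v(u)$ by (2.2). Since $d\in\mathcal H$ by (6.13), the identities (2.4) turn the two estimates into (6.10). $\Box$

### 6.4 The passage to ranks

**Lemma 6.5.** *Assume condition (a) of Theorem 3.1, and put $\Gamma_n:=(Q_{P_n}-Q_0)/\varepsilon_n$. Then $\|\Gamma_n\|_\gamma=O(1)$, and for every $\gamma'\in(0,\gamma)$,*
$$\sup_{u,\ \varphi\in\Phi}v(u)^{-\gamma'}|\Theta_{\Gamma_n,\Delta_n}(u,\varphi)|\to0 .$$

**Proof.** Let $F_n$ be the distribution function of the first marginal of $P_n$. Then
$$|F_n(u)-u|\le C\varepsilon_n\|\Delta_n\|_\gamma\,v(u)^\gamma. \tag{6.17}$$
By construction, $Q_{P_n}$ and $P_n$ have the same second marginal, and
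$$Q_{P_n}(\mathbf 1_{(0,F_n(u)]}\varphi)=P_n(\mathbf 1_{(0,u]}\varphi). \tag{6.18}$$
Hence $|(Q_{P_n}-P_n)(\mathbf 1_A\varphi)|\le C|F_n(u)-u|$ for $A=(0,u]$ and for $A=(u,1)$. This proves the first claim. It also shows $|\Theta_{\Gamma_n,\Delta_n}|\le Cv^\gamma$. So it remains to prove that $\Theta_{\Gamma_n,\Delta_n}\to0$ uniformly in $\varphi$ and locally uniformly in $u$.

By (2.1), the functions $\overline\varphi$, $\varphi\in\Phi$, are bounded and locally equicontinuous. Thus (6.18) gives, locally uniformly,
$$\begin{aligned}\Gamma_n(\mathbf 1_{(0,F_n(u)]}\varphi)&=\Delta_n(\mathbf 1_{(0,u]}\varphi)-\frac1{\varepsilon_n}\int_u^{F_n(u)}\overline\varphi\\&=\Delta_n(\mathbf 1_{(0,u]}\varphi)-\overline\varphi(u)\Delta_n(\mathbf 1_{(0,u]})+o(1).\end{aligned}$$
Because $\Delta\in\mathbf E_{\gamma,0}$, the jumps of $F_n$ are $o(\varepsilon_n)$. For $s$ in a compact subinterval, the point $u:=F_n^{-1}(s)$ therefore satisfies $u-s=O(\varepsilon_n)$ and $F_n(u)-s=o(\varepsilon_n)$.

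The map $s\mapsto\Gamma_n(\mathbf 1_{(0,s]}\varphi)$ is Lipschitz with constant $C/\varepsilon_n$, so we may replace $F_n(u)$ by $s$ on the left. By the equicontinuity of $\Delta$ and $\overline\varphi$, we may replace $u$ by $s$ on the right. This is the claim for the intervals $(0,s]$. The claim for $(s,1)$ follows by taking complements. $\Box$

### 6.5 Completion of the proof

Fix $\theta'$ with $1-\gamma<\theta'<\min\{\theta,1\}$. Put $\varsigma:=1/\theta'$ and fix $\gamma'\in(1-\theta',\gamma)$. By (2.2) and (2.3),
$$[h_*]_{\gamma'}<\infty,\qquad[h_u]_{\gamma'}\le Cv(u)^{\gamma'-1}L(u)^2\le Cv(u)^{-\theta'}. \tag{6.19}$$

We first compute $k_*^\circ$ and $k_u^\circ$. Using $\overline{\psi(e_0)}=-\lambda_0'$ and the differential equations in (2.2) and (2.3), we find
$$\overline{\partial_sk_*}=\frac{\overline{z\psi'(e_0)}-qh_*}{\lambda_0}+\lambda_0'h_*'=-(\lambda_0h_*')',\qquad\overline{\partial_sk_u}=-\frac{qh_u}{\lambda_0}+\lambda_0'h_u'=-(\lambda_0h_u')' .$$
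The second identity holds for $s\ne u$, and $\lambda_0h_u'$ jumps by $-1/\lambda_0(u)$ at $u$. Since elements of $\mathbf M$ have total mass zero, it follows for $\Gamma\in\mathbf M$ that
$$\int(k_*-k_*^\circ)\,d\Gamma=\int\ell_*\,d\Gamma,\qquad\int(k_u-k_u^\circ)\,d\Gamma=\int\dot\ell(h_u,0)\,d\Gamma-\frac{\Gamma(\mathbf 1_{(0,u]})}{\lambda_0(u)}. \tag{6.20}$$
Together with (6.7) and (6.19), this gives
$$|\dot\beta(\Gamma)|\le C\|\Gamma\|_\gamma,\qquad|\dot H(\Gamma)(u)|\le C\|\Gamma\|_\gamma\,v(u)^{-\theta'}. \tag{6.21}$$
So $\dot T$ extends continuously to $\mathbf E_\gamma$. In the remainder of the proof, constants may depend on $\sup_n\|\Delta_n\|_\gamma$.

(i) and (ii): By Lemma 6.5, $\|Q_{P_n}-Q_0\|_\gamma\le C\varepsilon_n$. So Lemma 6.2 and Proposition 6.4 apply for large $n$, and the maximizer exists and is unique. Combine (6.10), (6.8), Lemma 6.5 and (6.20). We obtain
$$I_*(\beta-\beta_0)+\nabla\mathrm{pl}_{P_n}(\beta)=\varepsilon_n\int\ell_*\,d\Delta_n+o(\varepsilon_n),$$
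both at $\beta=\beta_{P_n}$ and uniformly over $|\beta-\beta_0|\le M\varepsilon_n$. The first case gives (i). Integrating the second along the segment from $\beta_0$ to $\beta_0+\varepsilon_nt$ gives (ii).

(iii): Let $a_n$ be the solution belonging to the maximizer of $\ell_{P_n}$, and put $d_n:=a_n-a_0$. We consider the extreme tails and the remaining region separately.

On $\{v\le\varepsilon_n^\varsigma\}$ we use that condition (b), (6.2) and (6.4) imply $|H_{P_n}|\le C\log(1/\varepsilon_n)$. Since $\varsigma\theta>1$, on this set
$$v^\theta(|H_{P_n}|+|a_0|)\le C\varepsilon_n^{\varsigma\theta}\log(1/\varepsilon_n)=o(\varepsilon_n).$$
By (6.21), $v^\theta|\dot H(\Delta_n)|$ also tends to zero uniformly there.

On $\{v>\varepsilon_n^\varsigma\}$, inequality (6.17) and $\varsigma(1-\gamma)<1$ give $|F_n(u)-u|=o(v(u))$ uniformly. In particular $0<F_n(u)<1$, and
$$H_{P_n}(u)-a_0(u)=d_n(F_n(u))+a_0(F_n(u))-a_0(u). \tag{6.22}$$
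On this set $\varepsilon_n^\varsigma/v\le\varepsilon_nv^{-\theta'}$. So (i), (6.10), (6.7) and (6.19) bound the first term of (6.22) by $C\varepsilon_nv^{-\theta'}$. By (6.17) and (6.4), the remaining difference is at most $C\varepsilon_nv^{\gamma-1}\le C\varepsilon_nv^{-\theta'}$. Since $\theta>\theta'$, and in view of (6.21), it suffices to prove convergence uniformly on compact subintervals of $(0,1)$.

On such an interval, the Cauchy–Schwarz inequality and Proposition 6.4 give
$$|d_n(F_n(u))-d_n(u)|\le CN|F_n(u)-u|^{1/2}=O(\varepsilon_n^{(\varsigma+1)/2})=o(\varepsilon_n).$$
Next, (6.10), (6.8), Lemma 6.5, (6.20) and (i) give
$$\frac{d_n(u)}{\varepsilon_n}=\dot H(\Delta_n)(u)-\frac{\Delta_n(\mathbf 1_{(0,u]})}{\lambda_0(u)}+o(1).$$
Finally,
$$\frac{a_0(F_n(u))-a_0(u)}{\varepsilon_n}=\frac{\Delta_n(\mathbf 1_{(0,u]})}{\lambda_0(u)}+o(1).$$
Inserting these three relations into (6.22), and using $\dot T(\Delta_n)\to\dot T(\Delta)$, completes the proof. $\Box$

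## Appendix A. Proof of Lemma 2.1

Lemma 6.1 does not use Lemma 2.1. Applied to $a_0$, it gives $cv\le\lambda_0\le CvL$. Moreover $q$ is continuous, and $0<q\le CL$ by (6.2).

(i): For $k\in\mathcal H$, the positivity of $q$ and $\lambda_0$ near $1/2$ gives $k(\frac12)^2\le C\langle k,k\rangle$. Since $|\int_{1/2}^u\lambda_0^{-2}|\le C/v(u)$, the Cauchy–Schwarz inequality then gives
$$k(u)^2\le C\langle k,k\rangle/v(u).$$
So $\mathcal H$ is complete and has a reproducing kernel with $0<h_u(u)\le C/v(u)$.

The function $h_u$ is the unique minimizer of $\langle k,k\rangle-2k(u)$. Truncating it to $[0,h_u(u)]$ does not increase this expression, so $0\le h_u\le h_u(u)$. By the symmetry of the kernel, $h_u(s)\le C/(v(s)\vee v(u))$.

Testing with $k=1$ gives $\int qh_u=1$. Testing with $k=\int_\cdot^1\chi$, for bounded $\chi$ of compact support, gives the identity in (2.2). It shows that $|\lambda_0^2h_u'|\le1$.

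If $v(s)<v(u)$, then $u$ does not lie between $s$ and the endpoint nearest to $s$. In that case the same identity gives
$$|\lambda_0^2h_u'|(s)=\int_{A_s}qh_u\le Cv(s)L(s)/v(u).$$
These two bounds prove the inequality in (2.2).

(ii): Each component of $k\mapsto\int k\,\psi'(e_0)z\,dQ_0$ is a bounded functional on $\mathcal H$. Evaluating at $k=h_u$ shows that the representers are the components of $h_*$. Since $h_u\ge0$ and $\int qh_u=1$, we have $|h_*|\le B$. The test functions used in (i) give
$$\lambda_0^2h_*'(s)=\int_0^s\big(qh_*-\overline{z\psi'(e_0)}\big),$$
and show that this integral vanishes for $s=1$. Hence $\lambda_0^2|h_*'|\le CvL$, which proves (2.3).

(iii): By (ii), $\mathcal J((k,0),(b^\top h_*,b))=0$ for all $k\in\mathcal H$. So the first identity in (2.4) holds with
$$I_*:=\int_0^1\lambda_0^2\,h_*'\,(h_*')^\top du+\int\psi'(e_0)(z-h_*)(z-h_*)^\top dQ_0 .$$
If $b^\top I_*b=0$, then $b^\top z=b^\top h_*(u)$ almost everywhere for $Q_0$. By (2.1), $b^\top Z$ is then degenerate, so $b=0$. The second identity in (2.4) follows from the definitions of $h_u$ and $h_*$.

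(iv): Fix $z$, and regard $X:=h-b^\top z$ and $\tilde X:=k-\tilde b^\top z$ as functions of $x=e_0(u,z)$. Given $Z=z$, the variable $x$ has density $g$. With primes now denoting $d/dx$, we have $\dot\ell(h,b)=X'-\psi X=(Xg)'/g$, which has mean zero.

Moreover $(\psi g)'=(\psi'-\psi^2)g$, and $\psi g$ vanishes at $\pm\infty$ by (B). Integration by parts therefore gives
$$\int(X'-\psi X)(\tilde X'-\psi\tilde X)\,g\,dx=\int(X'\tilde X'+\psi'X\tilde X)\,g\,dx .$$
Integration with respect to $P_Z$ yields the claim. $\Box$

## References

Arcones, M. A. and Yu, B. (1994). Central limit theorems for empirical and U-processes of stationary mixing sequences. *J. Theoret. Probab.* 7, 47–71.

Bailey, K. R. (1984). Asymptotic equivalence between the Cox estimator and the general ML estimators of regression and survival parameters in the Cox model. *Ann. Statist.* 12, 730–736.

Bennett, S. (1983). Analysis of survival data by the proportional odds model. *Stat. Med.* 2, 273–277.

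Berghaus, B., Bücher, A. and Volgushev, S. (2017). Weak convergence of the empirical copula process with respect to weighted metrics. *Bernoulli* 23, 743–772.

Beutner, E. and Zähle, H. (2010). A modified functional delta method and its application to the estimation of risk functionals. *J. Multivariate Anal.* 101, 2452–2463.

Beutner, E. and Zähle, H. (2016). Functional delta-method for the bootstrap of quasi-Hadamard differentiable functionals. *Electron. J. Stat.* 10, 1181–1222.

Bickel, P. J. (1986). Efficient testing in a class of transformation models. In *Papers on Semiparametric Models at the ISI Centenary Session*. CWI, Amsterdam.

Bickel, P. J., Klaassen, C. A. J., Ritov, Y. and Wellner, J. A. (1993). *Efficient and Adaptive Estimation for Semiparametric Models*. Johns Hopkins University Press.

Bickel, P. J. and Ritov, Y. (1997). Local asymptotic normality of ranks and covariates in transformation models. In *Festschrift for Lucien Le Cam*. Springer.

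Burridge, J. (1981). A note on maximum likelihood estimation for regression models using grouped data. *J. R. Stat. Soc. B* 43, 41–45.

Cheng, S. C., Wei, L. J. and Ying, Z. (1995). Analysis of transformation models with censored data. *Biometrika* 82, 835–845.

Cuzick, J. (1988). Rank regression. *Ann. Statist.* 16, 1369–1389.

Doksum, K. A. (1987). An extension of partial likelihood methods for proportional hazard models to general transformation models. *Ann. Statist.* 15, 325–345.

Kosorok, M. R., Lee, B. L. and Fine, J. P. (2004). Robust inference for univariate proportional hazards frailty regression models. *Ann. Statist.* 32, 1448–1491.

Li, C., Tian, Y., Zeng, D. and Shepherd, B. E. (2023). Asymptotic properties for cumulative probability models for continuous outcomes. *Mathematics* 11, 4896.

Liu, Q., Shepherd, B. E., Li, C. and Harrell, F. E. (2017). Modeling continuous response variables using ordinal regression. *Stat. Med.* 36, 4316–4335.

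McCann, R. J. (1997). A convexity principle for interacting gases. *Adv. Math.* 128, 153–179.

Murphy, S. A., Rossini, A. J. and van der Vaart, A. W. (1997). Maximum likelihood estimation in the proportional odds model. *J. Amer. Statist. Assoc.* 92, 968–976.

Pratt, J. W. (1981). Concavity of the log likelihood. *J. Amer. Statist. Assoc.* 76, 103–106.

Pyke, R. and Shorack, G. R. (1968). Weak convergence of a two-sample empirical process and a new approach to Chernoff–Savage theorems. *Ann. Math. Statist.* 39, 755–771.

Radulović, D. (1996). The bootstrap for empirical processes based on stationary observations. *Stochastic Process. Appl.* 65, 259–279.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Wu, C. O. (1995). Estimating the real parameter in a two-sample proportional odds model. *Ann. Statist.* 23, 376–395.

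Zeng, D. and Lin, D. Y. (2007). Maximum likelihood estimation in semiparametric regression models with censored data. *J. R. Stat. Soc. B* 69, 507–564.
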